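\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The limit cycle of the hypercycle]{Uniqueness of the stable limit cycle of the hypercycle, and the period in Wright's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34C25, 34K13; Secondary: 34C12, 92D15.}
\keywords{hypercycle, monotone cyclic feedback, discrete Lyapunov functional, rotating waves, Wright's equation, period function.}

\begin{document}

\begin{abstract}
For the hypercycle of Eigen and Schuster with $n\ge5$ species and arbitrary rate constants, we prove that there is exactly one stable periodic orbit. It is hyperbolic and attracts an open, dense set of initial states of full measure. A discrete Lyapunov functional provides injective planar projections. These force every periodic orbit to be a rotating wave whose profile solves Wright's delay equation. The theorem then follows from a second result: the period of the slowly oscillating solutions of Wright's equation increases strictly with the parameter wherever it is at least five delays.
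\end{abstract}

\maketitle

\section{Introduction}

The hypercycle of Eigen and Schuster \cite{ES} describes $n$ species of self-replicating molecules, each of which catalyses the replication of the next. The relative concentrations obey
\begin{equation}\label{hyp}
\frac{d\xi_i}{ds}=\xi_i\big(k_i\xi_{i-1}-\Phi(\xi)\big),\qquad \Phi(\xi)=\sum_{l=1}^n k_l\xi_l\xi_{l-1},
\end{equation}
on the open simplex $\Delta=\{\xi_i>0,\ \sum\xi_i=1\}$. Here all $k_i$ are positive and indices are taken modulo $n$. For $n\le4$ the equilibrium attracts all of $\Delta$. For $n\ge5$ it is unstable, and simulations going back to \cite{ES,SSW} show convergence to a single limit cycle.

Hofbauer, Mallet-Paret and Smith \cite{HMS} connected \eqref{hyp} with the monotone cyclic feedback systems of \cite{MPS}. They proved a Poincar\'e-Bendixson theorem and the existence of an orbitally asymptotically stable periodic orbit for $n\ge5$; see also \cite[Chapter 12]{HS}. Such arguments allow several nested stable cycles. To our knowledge, it has remained open whether the observed cycle is the only stable one.

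We recall some earlier work on cyclic systems. Ivanov and Lani-Wayda \cite{ILW}, building on \cite{MPSell,Wal}, showed for negative feedback loops with delay that the strong unstable manifold is a disc bounded by a periodic orbit. Their key observation is that differences of solutions in this manifold stay in one level set of a discrete Lyapunov functional, so that a projection to a plane is injective. Uniqueness of periodic orbits is not their subject. For rings with the same sigmoidal nonlinearity $f$ at every node, uniqueness was obtained by Yi, Chen and Wu \cite{YCW} and by Garab and Krisztin \cite{GK}. The latter paper passes to a scalar delay equation and studies its period function, and we follow this plan. Both works need the condition of Cao \cite{Cao} that $xf'(x)/f(x)$ decreases with $|x|$. The hypercycle leads to $f(x)=e^x-1$, which violates it.

The corresponding scalar equation is Wright's equation
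\begin{equation}\label{wright}
\dot x(t)=\alpha\big(1-e^{x(t-1)}\big),\qquad\alpha>0.
\end{equation}
By work of Xie \cite{Xie}, of Jaquette, Lessard and Mischaikow \cite{JLM}, and of Jaquette \cite{J}, it has exactly one slowly oscillating periodic orbit for each $\alpha>\pi/2$. The hypercycle requires uniqueness for a prescribed \emph{period}, with $\alpha$ unknown. That the period $T(\alpha)$ is monotone was conjectured in \cite{J}.

In the present paper we apply the injectivity argument to a periodic orbit and its image under the cyclic shift of the species. It identifies the candidates for stable cycles with slowly oscillating solutions of \eqref{wright} of period $n$. We then prove that $T'(\alpha)>0$ whenever $T(\alpha)\ge5$. This settles the uniqueness problem for every $n\ge5$.

Section 2 collects the results that we quote. Section 3 shows that periodic orbits are rotating waves. Section 4 contains the estimates for Wright's equation, and Section 5 the main theorem. The results quoted in Theorem \ref{known} have partly computer-assisted proofs. Our own estimates use only values of elementary functions at explicit points.

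\section{The associated cyclic system, discrete Lyapunov functional and Wright's equation}

\subsection{The associated cyclic system}
Add to \eqref{hyp} the equation $dR/ds=\Phi(\xi)R-1$ for $R>0$. The formula $e^{\eta_i}=Rk_{i+1}\xi_i$ defines a diffeomorphism from $\Delta\times(0,\infty)$ to $\R^n$. With the new time $d\theta=ds/R$, the extended system becomes
\begin{equation}\label{ring}
\eta_i'=e^{\eta_{i-1}}-1\qquad(i\bmod n).
\end{equation}
We call an equilibrium or a periodic orbit \emph{linearly unstable} if it has an eigenvalue with positive real part, or a Floquet multiplier outside the unit circle, respectively. Periodic orbits are always non-constant.

\begin{lem}\label{lift}
\begin{enumerate}
\item[a)] System \eqref{hyp} has one equilibrium in $\Delta$. It is linearly unstable for $n\ge5$.
\item[b)] The periodic orbits of \eqref{hyp} in $\Delta$ correspond bijectively to those of \eqref{ring}. The multipliers of the latter are those of the former, together with one further multiplier greater than $1$.
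\end{enumerate}
\end{lem}

\begin{proof}
Over a constant or periodic solution $\xi$, the equation for $R$ is linear and expanding. Its only bounded solution is
\[
R(s)=\int_s^\infty\exp\Big(-\int_s^r\Phi\Big)\,dr,
\]
which is positive, and constant or periodic. The extended system is triangular, and b) follows. The only equilibrium of \eqref{ring} is $0$, and its eigenvalues are the $n$-th roots of unity. For $n\ge5$ at least three of them have positive real part, and only one belongs to the variable $R$.
\end{proof}

We use the following form of the Poincar\'e-Bendixson theorem, combined with the permanence of the hypercycle.

\begin{thm}[\cite{HMS}; see also \cite{HS}]\label{PB}
The $\omega$-limit set of every point of $\Delta$ under \eqref{hyp} is either the equilibrium in $\Delta$ or a periodic orbit in $\Delta$.
\end{thm}

\subsection{Discrete Lyapunov functional and Floquet structure}
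Let
\[
\mathcal N=\{d\in\R^n:\ d_i=0\ \Rightarrow\ d_{i-1}d_{i+1}<0\}.
\]
For $d\in\mathcal N$, let $V(d)$ be the number of sign changes in the cyclic sequence $d_1,\dots,d_n$. The set $\mathcal N$ is open and $V$ is locally constant on it. Differences of solutions of \eqref{ring}, and solutions of its variational equations, satisfy systems
\begin{equation}\label{lin}
d_i'=a_i(\theta)d_{i-1}\quad\text{with continuous } a_i>0.
\end{equation}

\begin{prop}[Mallet-Paret and Smith \cite{MPS}]\label{V}
\begin{enumerate}
\item[a)] A nonzero solution of \eqref{lin} lies in $\mathcal N$ except at isolated times. At each of these times $V$ drops strictly.
\item[b)] If the $a_i$ have a common period, then the multipliers, repeated according to multiplicity, can be ordered as
\[
|\rho_1|>|\rho_2|\ge|\rho_3|>|\rho_4|\ge|\rho_5|>\dots
\]
Every nonzero solution in the real generalized eigenspace of $\rho_1$, of a pair $\rho_{2j},\rho_{2j+1}$, or (for even $n$) of $\rho_n$ stays in $\mathcal N$. The value of $V$ on it is $0$, $2j$, or $n$, respectively.
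\end{enumerate}
\end{prop}

\subsection{Wright's equation}
A periodic solution of \eqref{wright} is \emph{slowly oscillating} (an SOP solution) if it has two zeros per minimal period, changes sign at both, and has consecutive zeros more than $1$ apart. We identify solutions that differ by a translation.

\begin{thm}\label{known}
\begin{enumerate}
\item[a)] \textup{(\cite{BJ})} There is no SOP solution for $\alpha\le\pi/2$.
\item[b)] \textup{(\cite{Xie} for $\alpha\ge5.67$, \cite{JLM} for $1.9\le\alpha\le6$)} For $\alpha\ge1.9$ there is exactly one SOP solution. Its multiplier $1$ is algebraically simple, and all its other multipliers lie inside the unit circle.
\end{enumerate}
\end{thm}

Normalize the solution in b) by $x(0)=0<\dot x(0)$. By the implicit function theorem, this solution and its minimal period $T(\alpha)$ depend smoothly on $\alpha\ge1.9$.

\section{Planar projections and rotating waves}

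\begin{lem}\label{inj}
For each $i$, the projection $\pi_i\eta=(\eta_i,\eta_{i-1})$ is injective on the union of $\{0\}$ and all periodic orbits of \eqref{ring}. Every periodic orbit lies in $\mathcal N$ and is mapped to a Jordan curve around the origin. Each of its components has exactly two zeros per minimal period, and both are simple.
\end{lem}

\begin{proof}
Let $d$ be the difference of two distinct solutions, each periodic or zero. Since $d$ is almost periodic, there are $\theta_k\to\infty$ with $d(\cdot+\theta_k)\to d$. Every value of $V(d)$ therefore recurs at arbitrarily late times. By Proposition \ref{V} a), $V$ cannot drop, so $d(\theta)\in\mathcal N$ for all $\theta$. In particular $\pi_id(\theta)\ne0$. This gives injectivity, and comparison with the zero solution shows that periodic orbits lie in $\mathcal N$.

On a periodic orbit $e^{\eta_i}-1$ has mean zero, so $\eta_i$ has zeros. At a zero of $\eta_i$, the derivative $\eta_i'$ has the sign of $\eta_{i-1}$. At a zero of $\eta_{i-1}$, the derivative $\eta_{i-1}'$ has the sign of $\eta_{i-2}$, which is opposite to that of $\eta_i$. Hence the Jordan curve $\pi_i\eta$ crosses the coordinate axes transversally and always clockwise. Its winding number must be $-1$, so it crosses each half-axis exactly once.
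\end{proof}

Thus $V$ has a constant value on each periodic orbit of \eqref{ring}. We assign the same value to the corresponding orbit of \eqref{hyp}. The symmetry argument in the next proof is of the kind used in \cite{MPSell,YCW,GK}.

\begin{prop}\label{wave}
The periodic solutions of \eqref{ring} are exactly the functions
\begin{equation}\label{rot}
\eta_i(\theta)=x(i-\theta/\alpha),
\end{equation}
where $\alpha>0$ and $x$ is an SOP solution of \eqref{wright} with minimal period $n/j$ for some integer $j\ge1$. On such a solution $V=2j$.
\end{prop}

\begin{proof}
Let $\Gamma\ne\tilde\Gamma$ be periodic orbits. By Lemma \ref{inj}, one of the curves $\pi_i\Gamma$ and $\pi_i\tilde\Gamma$ lies inside the other. The inner curve has the smaller maximum in both coordinates. So the numbers
\[
\max_\Gamma\eta_i-\max_{\tilde\Gamma}\eta_i,\qquad i=1,\dots,n,
\]
are nonzero and all have the same sign. If $\tilde\Gamma$ is the image of $\Gamma$ under the cyclic shift of coordinates, their sum is zero. Hence every periodic orbit is invariant under this shift.

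For a solution $\eta$ of minimal period $P$ this gives $\eta_{i-1}(\theta)=\eta_i(\theta+\alpha)$ for all $i$, with some $\alpha\in[0,P)$. We have $\alpha\ne0$, because neighbouring components do not vanish simultaneously. Moreover $n\alpha=jP$ for an integer $j\ge1$. The function $x(t)=\eta_0(-\alpha t)$ satisfies \eqref{wright} and \eqref{rot}. It has minimal period $T=P/\alpha=n/j>1$.

After a translation, $x>0$ on $(0,z)$ and $x<0$ on $(z,T)$. Both zeros are simple, so \eqref{wright} gives $x(-1)<0<x(z-1)$. As $T>1$, this means $T-z>1$ and $z>1$. So $x$ is an SOP solution.

Conversely, \eqref{rot} defines a periodic solution of \eqref{ring} for every SOP solution of period $n/j$. The function $x$ has $2j$ zeros in $[t,t+n)$ and at most one in each unit interval. Hence $V=2j$.
\end{proof}

\section{Slowly oscillating solutions with period at least five}

Throughout this section $x$ is an SOP solution with period $T\ge5$. In particular $\alpha>\pi/2$. We assume $x>0$ on $(0,z)$ and $x<0$ on $(z,T)$. With $u=\dot x$ and $b=\alpha e^x$ one has
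\[
u(t)=\alpha-b(t-1),\qquad \dot u(t)=-b(t-1)u(t-1).
\]
So $x$ increases on $[z+1-T,1]$ and decreases on $[1,z+1]$. It is concave on $[z+2-T,2]$ and convex on $[2,z+2]$. The zeros of $u$ are simple and more than $1$ apart. We write
\[
M=x(1),\qquad m=-x(z+1),\qquad \mu=-x(-1),\qquad \psi(y)=y-1+e^{-y}.
\]

\subsection{The shape of the solution}

\begin{lem}\label{z}
One has $z<2$.
\end{lem}

\begin{proof}
If $z\ge3$, then $x(2)\ge x(2)-x(3)=\alpha\int_1^2(e^x-1)>\alpha x(2)$, which is impossible. So $T-z>2$, and $x$ is concave on $[0,2]$.

Assume $z=2+\zeta$ with $0\le\zeta<1$. Then $x(t)\ge M(1-|1-t|)$ on $[0,2]$. From $M=\alpha\int_0^{z-1}(e^x-1)$ we get
\[
1\ge\alpha\Big(\frac12+\zeta-\frac{\zeta^2}2\Big),\qquad 1\ge\alpha\,\frac{e^M-1-M}{M^2}.
\]
With $\alpha>\pi/2$ these give $\alpha\le2$, $\zeta<0.15$ and $M<0.7$. For $0\le t\le1$ we have $x(1+t)=M-\alpha\int_0^t(e^x-1)\le M(1-\alpha t^2/2)$. Using convexity of the exponential function, we obtain
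\[
m=\alpha\int_{z-1}^z(e^x-1)\le\alpha\int_1^2(e^x-1)\le\alpha\Big(1-\frac\alpha6\Big)(e^M-1)<1.36.
\]
On the other hand, convexity of $x$ gives $x(z+t)\le-m(1-|1-t|)$ for $0\le t\le 2$, and $T-1>z+1.85$. Therefore
\[
m=\alpha\int_z^{T-1}(1-e^x)\ge\alpha m\Big(\frac{2\psi(m)}{m^2}-0.012\Big).
\]
The function $\psi(m)/m^2$ is decreasing, and it exceeds $0.333$ at $m=1.36$. So the right-hand side exceeds $1.02\,m$, a contradiction.
\end{proof}

It follows that $u>0$ on $[-2,1)$. Also, $x$ is concave on $[-1,2]$, convex on $[2,3]$, and negative on $[2,T-1]$. Put
\[
B_l=\int_l^{l+1}b,\qquad S=B_{-2}+B_2,\qquad \delta=\alpha-\max\{B_{-2},B_2\}.
\]
Then $x(l+2)-x(l+1)=\alpha-B_l$. In particular $\mu=\alpha-B_{-2}$ and $M=\alpha-B_{-1}$. We also need
\[
c(\alpha)=\int_0^\alpha e^{-\psi(y)}dy=e^{1-e^{-\alpha}}-1,\qquad
\beta(t)=\int_0^tb,\qquad K(t)=\int_{-1}^{t-1}b,
\]
the last two for $0\le t\le1$. We often use $\beta\in[0,B_0]$ as the variable in place of $t$.

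\begin{lem}\label{basic}
\begin{enumerate}
\item[a)] $\mu\ge\alpha(1-e^{-\mu})$, $\ B_{-2}\le\mu/(e^\mu-1)$, and $\alpha-1\le M\le\psi(\alpha)$.
\item[b)] $x(1-t)\ge M-\psi(\alpha t)$ for $0\le t\le1$, and $c(\alpha)e^M\le B_0\le e^\alpha-e^{\psi(\alpha)}$.
\item[c)] $b(1+t)\,dt=e^{M+K-\beta}d\beta$ and $0\le K\le\beta/B_0$. Moreover,
\[
e^M(1-e^{-B_0})\le B_1\le1.3\,e^M.
\]
\item[d)] $x(t-l)\le x(t)-l\delta$ for $t\in[-1,0]$ and integers $l\ge1$ with $t-l\ge3-T$. Moreover, $B_{-2}\le e^{-\delta}$ and $x(3)\le S-2\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Ad a): By concavity $\mu\ge u(0)=\alpha(1-e^{-\mu})$. This gives the first two assertions. On $[-1,0]$ we have $\alpha t\le x(t)\le u(0)t$. Hence
\[
1-e^{-\alpha}\le B_{-1}\le\frac{\alpha(1-e^{-u(0)})}{u(0)}\le1,
\]
which is the third.

Ad b): On $[0,1]$ we have $u(t)\le\alpha(1-e^{\alpha(t-1)})$. Integration from either end of the interval gives
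\[
M-\psi(\alpha t)\le x(1-t)\le\psi(\alpha)-\psi(\alpha t).
\]
Now integrate $\alpha e^x$, and note that $c(\alpha)e^{\psi(\alpha)}=e^\alpha-e^{\psi(\alpha)}$.

Ad c): The first identity follows from $x(t)=\alpha t-K$ and $x(1+t)=M+\alpha t-\beta$. Since $x$ is concave on $[-1,1]$, the derivative $dK/d\beta=e^{x(t-1)-x(t)}$ is increasing. So $K$ is a convex function of $\beta$, with end values $0$ and $B_{-1}\le1$. This gives the bound for $K$. With $v=B_0-1$ it follows that
\[
1-e^{-B_0}\le e^{-M}B_1\le(1+v)\frac{1-e^{-v}}v.
\]
The last function is largest at the positive root $v_0>1.79$ of $e^v=1+v+v^2$. Its value there is $1+v_0/(1+v_0+v_0^2)<1.3$.

Ad d): On $[2,T-1]$ the function $b$ first decreases and then increases. Its integral over a unit subinterval is therefore at most $\max\{B_2,B_{-2}\}$. Hence $x(t)-x(t-1)\ge\delta$ for $4\le t\le T$. This gives the first assertion, and also $B_{-2}\le e^{-\delta}B_{-1}\le e^{-\delta}$. Finally, $z+1<4\le T-1$ implies $x(4)\le-\mu$. So $x(3)=x(4)-\alpha+B_2\le S-2\alpha$.
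\end{proof}

\subsection{The size of the solution}

\begin{lem}\label{size}
One has $\alpha>2.1$ and $M>1.2$.
\end{lem}

\begin{proof}
Since $M\ge\alpha-1$, we may assume $\alpha\le2.2$. We have $x(3)=M+2\alpha-B_0-B_1$. So Lemma \ref{basic} gives
\begin{equation}\label{S}
S\ \ge\ 4\alpha-e^\alpha+e^{\psi(\alpha)}-(1.3\,e^M-M)\ \ge\ H(\alpha),
\end{equation}
where $H(\alpha)=4\alpha+\psi(\alpha)-e^\alpha-0.3\,e^{\psi(\alpha)}$. The function $H$ decreases for $\alpha\ge\pi/2$.

We now bound $S$ from above. Let $g(v)=\int_0^1e^{vt}dt$. Since $x$ is convex on $[2,3]$ and $x(2)-x(3)=B_1-\alpha$,
\[
B_2\le\alpha e^{x(3)}g(B_1-\alpha)\le e^S\cdot2e^{-1-3\alpha/2}\,g\big(1.3\,e^{\psi(\alpha)}-\alpha\big).
\]
Here we used $\alpha\le2e^{\alpha/2-1}$. The factor after $e^S$ is log-convex in $\alpha$, because $g$ is increasing and log-convex and its argument is convex. Its values at $\pi/2$ and $2.2$ are $0.1398\ldots$ and $0.132\ldots$ Therefore
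\begin{equation}\label{iter}
B_2e^{-B_2}\le0.14\,e^{B_{-2}}.
\end{equation}
Lemma \ref{basic} a) gives $\mu>0.98$ and $B_{-2}<0.59$. From $x(2)<0$ and $x(3)\le x(4)\le-\mu$ we also get $B_2\le\alpha g(-0.98)<1.5$. This excludes the large solutions of \eqref{iter}.

The following table is read row by row. In rows two and three, the bound for $B_{-2}$ comes from $B_{-2}\le e^{-\delta}$ and the preceding row. The bound for $B_2$ comes from \eqref{iter}, and the last column from $H(\alpha)\le S$.
\[
\begin{array}{c|c|c|l}
\text{known}&B_{-2}<&B_2<&\text{consequence}\\ \hline
\alpha>\pi/2&0.59&0.37&\alpha>1.95,\ \text{ since } H(1.95)>0.969\\
\alpha>1.95&0.26&0.23&\alpha>2.08,\ \text{ since } H(2.08)>0.519\\
\alpha>2.08&0.163&0.202&\alpha>2.1,\ \ \text{ since } H(2.1)>0.437
\end{array}
\]
In particular $S<0.365$. The function $4\alpha-e^\alpha+e^{\psi(\alpha)}$ decreases on $[2.1,2.2]$ and exceeds $3.484$ at $2.2$. If $M\le1.2$, then $1.3\,e^M-M<3.117$. The first inequality in \eqref{S} would then give $S>0.367$, a contradiction.
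\end{proof}

Next we show that the interval $[2,T-1]$ carries little feedback.

\begin{lem}\label{trough}
Put $I=\int_{-1}^0b|x|$. Then $I>0.57$, $B_2<0.23$, and
\[
\int_2^{T-1}b<0.413,\qquad \int_2^{T-1}b|x|<0.944+0.183\,I.
\]
\end{lem}

\begin{proof}
We have $-x(2)=B_0-\alpha-M\ge c(\alpha)e^M-\alpha-M$. The $\alpha$-derivative of the last expression is $e^{M-\psi(\alpha)}-1\le0$. So we may increase $\alpha$ to $M+1>2.2$, and obtain
\[
-x(2)\ge1.433\,e^M-2M-1>1.35.
\]
In particular $B_2\le\alpha e^{-1.35}<0.26\,\alpha$. Lemma \ref{basic} a) and $\alpha>2.1$ give $\mu>1.7$ and $B_{-2}<0.38$.

Put $\sigma=2\alpha-S-1.35$, so that $\sigma>1.74\,\alpha-1.73>0$. Convexity and Lemma \ref{basic} d) give $|x(2+t)|\ge1.35+\sigma t$ for $0\le t\le1$. Since $ve^{-v}$ decreases for $v\ge1$,
\[
B_2\le\frac{0.26\,\alpha}\sigma,\qquad \int_2^3b|x|\le2.35\cdot\frac{0.26\,\alpha}\sigma.
\]
This yields $B_2<0.285$. Hence $B_{-2}\le e^{-\delta}<0.18$ and $S<0.465$, which improves the bound to $0.26\,\alpha/\sigma<0.23$. We conclude that
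\[
B_2<0.23,\qquad \int_2^3b|x|<0.541,\qquad \delta>1.87,\qquad \mu>1.92.
\]
By Lemma \ref{basic} d) and $B_{-1}\le1$,
\[
\int_3^{T-1}b\le\sum_{l\ge1}e^{-l\delta}<0.183,\qquad
\int_3^{T-1}b|x|\le\sum_{l\ge1}e^{-l\delta}(I+l\delta)<0.183\,I+0.403.
\]
Finally, $0<u<\alpha$ on $[-1,0]$ gives $I\ge\int_0^\mu ve^{-v}dv>0.57$.
\end{proof}

\subsection{The derivative of the period}
By Lemma \ref{size}, Theorem \ref{known} b) applies to $x$. The function $p=\alpha\,\partial_\alpha x$ satisfies $p(0)=0$ and
\begin{align}
\dot p(t)&=u(t)-b(t-1)p(t-1),\label{p}\\
p(t+T)&=p(t)-\alpha T'(\alpha)u(t).\label{pT}
\end{align}
The next lemma expresses that the orbits are nested as $\alpha$ varies. Its proof is an infinitesimal form of the trajectory crossing argument of Kaplan and Yorke \cite{KY}. Nesting along branches of periodic orbits is studied in general by L\'opez-Nieto \cite{LN}.

\begin{lem}\label{nest}
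One has $p\le x$ on $[-1,0]$.
\end{lem}

\begin{proof}
For a solution $y$ of \eqref{p} put $N_y(t)=y(t)u(t-1)-y(t-1)u(t)$. Then
\begin{equation}\label{Omega}
\dot y(t)u(t)-y(t)\dot u(t)=u(t)^2+b(t-1)N_y(t).
\end{equation}
Let $y$ be the solution on $[0,\infty)$ with $y(t)=tu(t)$ on $[-1,0]$. Then $N_y(0)>0$. Assume that $N_y$ has a first zero $t_1>0$. By \eqref{Omega}, $y/u$ increases strictly on every subinterval of $[-1,t_1)$ on which $u\ne0$. Subtracting a multiple of $u$ from $y$ changes neither this fact nor $N_y$. So we may assume $y(t_1)=y(t_1-1)=0$, and then $\dot y(t_1)=u(t_1)$.

Suppose that $u$ has no zero in $[t_1-1,t_1)$. Then $y/u$ increases strictly on this interval, starting from $0$. But it tends to $0$ at $t_1$, by l'H\^opital's rule if $u(t_1)=0$. This is impossible.

So $u$ has a zero in $[t_1-1,t_1)$, and $t_1>1$. By \eqref{Omega} at $t_1-1$ we have $\dot y(t_1-1)u(t_1-1)>0$. The zero therefore lies in $(t_1-1,t_1)$, and $u(t_1)u(t_1-1)<0$. Using \eqref{Omega} once more,
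\[
\dot N_y(t_1)=u(t_1)\big(u(t_1-1)-\dot y(t_1-1)\big)
=-\frac{u(t_1)}{u(t_1-1)}\,b(t_1-2)N_y(t_1-1)>0.
\]
This is impossible at a first zero. Hence $N_y>0$ on $[0,\infty)$.

The difference $y-p$ solves the variational equation along $x$. By Theorem \ref{known} b), it differs from a multiple of $u$ by a function tending to zero. So $N_y-N_p\to0$ as $t\to\infty$. Since $N_p$ is periodic by \eqref{pT}, we get $N_p\ge0$. Now \eqref{Omega} shows that $p/u$ has derivative at least $1$ on $[-1,0]$. Therefore $p(t)\le tu(t)\le x(t)$ on this interval, the last step by concavity.
\end{proof}

\begin{prop}\label{mono}
If $T(\alpha)\ge5$, then $T'(\alpha)>0$.
\end{prop}

\begin{proof}
1. \emph{A formula for $T'$.} Define $Y$ on $[-1,T-1]$ by $Y=1$ on $[T-2,T-1]$ and
\[
Y(t)=1-\int_{t+1}^{T-1}bY\qquad(-1\le t\le T-2).
\]
The function $q=p-x$ satisfies $\dot q(t)=-b(t-1)p(t-1)$ and $q(0)=0$. By \eqref{pT}, $q(T)=-\alpha T'(\alpha)u(0)$. Integrating the derivative of $Y(t-1)q(t)$ over $[0,T]$ gives
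\[
\alpha T'(\alpha)u(0)=\int_{-1}^0bpY+\int_0^{T-1}bxY.
\]
By Lemma \ref{trough} and backward induction, $Y$ is nondecreasing on $[1,T-1]$ with $0.587<Y\le1$. Put $W=Y/Y(1)$. Then
\begin{equation}\label{W}
1\le W<1.71\ \text{ on }[1,T-1],\qquad W\le1+1.71\,B_2<1.4\ \text{ on }[1,2],
\end{equation}
and
\begin{equation}\label{W01}
W(t)=1-\int_{t+1}^2bW\qquad(-1\le t\le1).
\end{equation}
We have to show that
\[
J=\int_{-1}^0bpW+\int_0^2bxW+\int_2^{T-1}bxW
\]
is positive.

2. \emph{Two auxiliary integrals.} We have $e^M>3.32$ and $c(\alpha)>c(2.1)>1.404$. So $B_0>1.404\,e^M>4.6$, and $K\le\min\{1,\beta/4.6\}$. For $0\le\beta_0\le4.6$ and $\ell=23/18$ this gives
\[
\int_{\beta_0}^{B_0}(\beta-\beta_0)e^{K-\beta}d\beta\le\nu(\beta_0)
:=\ell^2e^{-\beta_0/\ell}-e^{-3.6}\big[(\ell-1)(4.6-\beta_0)+\ell^2-1\big].
\]
One finds $\nu(1)<0.71$ and $\nu(1.37)<0.52$.

3. \emph{The interval $[-1,0]$.} By \eqref{W01}, $W$ increases on $[0,1]$. On $[-1,0]$ the derivative $\dot W(t)=b(t+1)W(t+1)$ can therefore change sign only from negative to positive. So $W\le\max\{W(-1),W(0)\}$ on $[-1,0]$.

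By Lemma \ref{basic} c), $W(0)\le1-B_1<-2$. Next, \eqref{W01}, Fubini's theorem and Lemma \ref{basic} c) give
\[
W(-1)=W(0)-\int_0^1bW=1-B_0+e^M\int_0^{B_0}(\beta-1)e^{K-\beta}W(1+t)\,d\beta.
\]
The part of the integral with $\beta\le1$ is at most $-e^{-1}$, and the rest is at most $1.4\,\nu(1)$. Hence
\[
W(-1)\le1-e^M(1.404+0.367-0.994)<-1.5.
\]
Together with Lemma \ref{nest} this shows
\begin{equation}\label{J1}
\int_{-1}^0bpW\ge1.5\,I.
\end{equation}

4. \emph{The interval $[0,2]$.} In the same way,
\[
\int_0^2bxW=\int_0^1bx+e^M\int_0^{B_0}G\,e^{K-\beta}W(1+t)\,d\beta,
\qquad G=x(1+t)-\int_0^tbx.
\]
Consider the first term. The function $v\mapsto ve^v$ is convex and increasing for $v\ge-1$, and $M-\psi>-1$ on $[0,2.1]$. Lemma \ref{basic} b) and Jensen's inequality give
\begin{align*}
\int_0^1bx&\ge\int_0^{2.1}(M-\psi(y))e^{M-\psi(y)}dy\\
&\ge c(2.1)e^M\log\frac{c(2.1)e^M}{2.1}\ \ge\ e^M(1.404\,M-0.565).
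\end{align*}

For the second term, note that $G=M$ at $\beta=0$ and $dG/d\beta=e^{-x(t)}-1-x(t)$. On $[0,1]$ we have $x\le M$, and also $x\le\log(1+\beta)$ because $ue^x\le b$. Therefore
\[
G\ge M-\beta\log(1+\beta),\qquad \frac{dG}{d\beta}\ge-(M+1-e^{-M}).
\]
The first bound is positive for $\beta\le1.37$. So this range contributes at least
\[
\int_0^{1.37}e^{-\beta}\big(M-\beta\log(1+\beta)\big)d\beta\ge0.745\,M-0.227
\]
to the integral. Here $e^{-\beta}(1+(1+\beta)\log(1+\beta))$ is a primitive of $-e^{-\beta}\beta\log(1+\beta)$.

For $\beta\ge1.37$ the second bound gives $G\ge-(M+1-e^{-M})(\beta-1.37)$. By \eqref{W}, this range contributes at least $-1.4\,\nu(1.37)(M+1-e^{-M})$. Altogether
\[
\int_0^2bxW\ge e^M\big[2.149\,M-0.792-0.728\,(M+1-e^{-M})\big].
\]
The bracket increases with $M$ and exceeds $0.404$ at $M=1.2$. Hence
\begin{equation}\label{J2}
\int_0^2bxW>1.34.
\end{equation}

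5. \emph{Conclusion.} By \eqref{W} and Lemma \ref{trough}, the last integral in $J$ is at least $-1.71\,(0.944+0.183\,I)$. With \eqref{J1}, \eqref{J2} and $I>0.57$ we obtain
\[
J>1.187\,I+1.34-1.615>0.4.\qedhere
\]
\end{proof}

\section{The main theorem}

We first record a standard consequence of invariant manifold theory.

\begin{lem}\label{null}
The points of $\Delta$ whose $\omega$-limit set is a linearly unstable equilibrium or periodic orbit form a set of Lebesgue measure zero.
\end{lem}

\begin{proof}
By the centre-stable manifold theorem, each such orbit $\gamma$ has an open neighbourhood $U_\gamma$ with the following property. The points whose forward orbits stay in $U_\gamma$ lie in a $C^1$ submanifold of positive codimension. The family of all these orbits is separable in the Hausdorff metric. So there are countably many $U_\gamma$ such that each orbit of the family is contained in one of them. The set in question is then covered by countably many preimages of null sets under the flow.
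\end{proof}

\begin{thm}\label{main}
Let $n\ge5$ and $k_1,\dots,k_n>0$.
\begin{enumerate}
\item[a)] The hypercycle \eqref{hyp} has exactly one periodic orbit $\Gamma\subset\Delta$ with $V=2$. All other periodic orbits in $\Delta$ are linearly unstable.
\item[b)] The orbit $\Gamma$ is hyperbolic and orbitally asymptotically stable. Its basin of attraction is open and dense in $\Delta$ and has full measure.
\item[c)] For every real $T\ge5$ there is exactly one $\alpha$ for which Wright's equation has an SOP solution of period $T$. This $\alpha$ increases strictly with $T$. If $x$ is the solution with $T=n$, then $\Gamma$ consists of the points
\[
\xi_i=\frac{e^{x(t+i)}/k_{i+1}}{\sum_{l=1}^n e^{x(t+l)}/k_{l+1}},\qquad t\in\R.
\]
\item[d)] For each integer $j$ with $1\le j\le n/5$ there is exactly one periodic orbit with $V=2j$.
\end{enumerate}
\end{thm}

\begin{proof}
Ad a): Let $\eta$ be a periodic solution of \eqref{ring} with $V=2j$. Since $\eta_i'$ has the sign of $\eta_{i-1}$, we also have $V(\eta')=2j$. By Proposition \ref{V} b), the trivial multiplier is $\rho_{2j}$ or $\rho_{2j+1}$. If $j\ge2$, then $\rho_1,\rho_2,\rho_3$ lie outside the unit circle. By Lemma \ref{lift}, the corresponding orbit of \eqref{hyp} is linearly unstable.

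The equilibrium is linearly unstable as well. If there were no orbit with $V=2$, then Theorem \ref{PB} and Lemma \ref{null} would make $\Delta$ a null set. So such an orbit exists.

By Lemma \ref{size}, all SOP solutions of period at least $5$ belong to the smooth family with $\alpha>2.1$. By Proposition \ref{mono}, if $T(\alpha_1)\ge5$, then $T$ increases strictly on $[\alpha_1,\infty)$. So each value $T\ge5$ is taken at most once. Proposition \ref{wave} now gives the uniqueness of $\Gamma$.

\medskip
Ad b): Let $\eta$ be the solution \eqref{rot} corresponding to $\Gamma$. Its minimal period is $n\alpha$. Let $\mathcal G$ be the two-dimensional space of solutions of the variational equation that belongs to $\rho_2,\rho_3$. The operator
\[
(\Sigma y)_i(\theta)=y_{i+1}(\theta+\alpha)
\]
maps solutions to solutions, and $\Sigma^n$ is the monodromy operator. So $\Sigma$ preserves $\mathcal G$. Also, $\Sigma\eta'=\eta'$.

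For a basis $y,\tilde y$ of $\mathcal G$ put $D_i=y_i\tilde y_{i-1}-y_{i-1}\tilde y_i$. All nonzero elements of $\mathcal G$ stay in $\mathcal N$, so $D_i$ never vanishes. Choose the basis with $y_i(\theta)=0$ at a given $\theta$. Then $D_i=-y_{i-1}\tilde y_i$ and $D_{i+1}=y_{i+1}\tilde y_i$ have the same sign. Thus the sign of $D_i(\theta)$ depends on neither $i$ nor $\theta$, and $\Sigma$ has positive determinant on $\mathcal G$. Its eigenvalues on $\mathcal G$ are $1$ and some $\lambda>0$, and $\{\rho_2,\rho_3\}=\{1,\lambda^n\}$.

Assume $\lambda=1$. Then there is $y\in\mathcal G$, independent of $\eta'$, with $\Sigma y=y+\kappa\eta'$ for some $\kappa\in\R$. The function $y-(\kappa/\alpha)\theta\eta'$ is fixed by $\Sigma$. Its components therefore have the form $r(i-\theta/\alpha)$, where $r$ is $n$-periodic and
\[
\dot r(t)=-b(t-1)r(t-1)-(\kappa/\alpha)u(t).
\]
By \eqref{p} and \eqref{pT}, $h=r+(\kappa/\alpha)p$ solves the variational equation of \eqref{wright} along $x$, and
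\[
h(t+n)=h(t)-\kappa T'(\alpha)u(t).
\]
The multiplier $1$ of $x$ is algebraically simple. So $h$ is a multiple of $u$, and $\kappa T'(\alpha)=0$. Proposition \ref{mono} gives $\kappa=0$. Then $y$ is a multiple of $\eta'$, a contradiction.

If $\lambda>1$, then $\Gamma$ is linearly unstable, and $\Delta$ would again be a null set. So $\lambda<1$. Hence $\rho_1$ is the additional multiplier from Lemma \ref{lift}, and all nontrivial multipliers of $\Gamma$ lie inside the unit circle. The basin of $\Gamma$ is therefore open. By a), Theorem \ref{PB} and Lemma \ref{null}, it has full measure, and so it is dense.

\medskip
Ad c) and d): By a) and Proposition \ref{wave}, the function $T(\alpha)$ takes every integer value $n\ge5$. It is continuous, and $T(2)<5$ by Lemma \ref{size}. So it takes every real value $T\ge5$. As shown in the proof of a), it does so exactly once, and it is strictly increasing on this range. The remaining statements follow from Proposition \ref{wave}.
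\end{proof}

\begin{rem}
We compare this with earlier results.

1) The theorem of \cite{HMS} covers more general reaction rates and gives at least one stable periodic orbit. For the classical system \eqref{hyp}, Theorem \ref{main} adds that there is only one, that it is hyperbolic, and that almost every solution converges to it.

2) The theorems of \cite{Xie,JLM,J} give uniqueness for fixed $\alpha$. Part c) gives uniqueness for fixed period, and proves the monotonicity conjectured in \cite{J} on the range $T\ge5$.
\end{rem}

\begin{rem}[Final remarks]
1) We have not proved that $T(\alpha)$ is monotone in the range $T<5$. The estimates of Section 4 use the long negative phase of the solution and do not reach the Hopf bifurcation at $\alpha=\pi/2$. This does not affect the stable cycle. It leaves open the exact number of \emph{unstable} periodic orbits with $V=2j$ for $j>n/5$.

2) The reduction to Wright's equation depends on the fact that all rate constants can be scaled away, which makes \eqref{ring} symmetric. For the more general hypercycles of \cite{HMS} this symmetry is lost, and our argument does not decide uniqueness.
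\end{rem}

\end{document}
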